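\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{\bf Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{CP}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Universal entire curves and towers of exponentials]{Universal entire curves in projective Oka manifolds\\ and towers of exponentials}
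\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we construct a projective Oka manifold of dimension $n$ in which each Zariski dense entire curve grows at least like a tower of $n-1$ exponentials, and we determine the minimal growth of its universal entire curves. This answers two questions of Guo and Xie in the negative, and shows that minimal growth divides projective Oka manifolds into infinitely many classes. The proof combines Nevanlinna theory with a Diophantine argument about periods.
\end{abstract}

\maketitle

\section{\bf Introduction}

An entire curve $f:\C\to Y$ in a complex manifold is {\sl universal} if its translates $f(\bullet+a)$ are dense in the space of all entire curves in $Y$. The first examples, with $Y=\C$, were found by Birkhoff~\cite{Bir} in 1929. Kusakabe~\cite{Kus} showed that universal curves exist in every connected manifold of the following class (see~\cite{For}).

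\medskip\noindent{\bf Definition.} A complex manifold $Y$ is {\sl Oka} if, for all $m$ and all compact convex $K\subset\C^m$, entire maps $\C^m\to Y$ are uniformly dense on $K$ among the maps to $Y$ holomorphic near $K$.
\medskip

When $Y$ is compact, with a Hermitian form $\omega_Y$, growth is measured by the characteristic function
\[
T_f(r)=\int_1^r\frac{dt}{t}\int_{\D_t}f^*\omega_Y .
\]
Guo and Xie~\cite{GX} proposed the minimal growth of universal curves as a quantitative invariant for classifying Oka manifolds. Call {\sl gauge} a continuous nondecreasing function $\psi:\mathbb{R}_{\ge1}\to\mathbb{R}_+$ tending to infinity. For every gauge, Chen, Huynh and Xie~\cite{CHX} obtained universal curves in $\PP^m$ with $T_f(r)\le\psi(r)\log r$, and Guo and Xie~\cite[Theorem C]{GX} obtained universal curves in complex tori with
\begin{equation}\label{torus}
T_f(r)\le r^{\psi(r)} .
\end{equation}
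Both shapes are optimal. Rationally connected manifolds contain dense entire curves of order zero~\cite{CW}, so one may suspect that tori are the worst case.

\begin{ques}[{\cite[Questions 5.1 and 5.2]{GX}}]\label{Q}
Does every compact Oka manifold contain universal entire curves with growth of the shape~\eqref{torus}? Does this hold in the larger class of compact Oka-$1$ manifolds of~\cite{AF}?
\end{ques}

The answer is {\em no}. It remains no if the bound~\eqref{torus} is exponentiated any fixed number of times, even for projective manifolds.

Write $\exp_0(s)=s$ and $\exp_{k+1}=\exp\circ\exp_k$. A monic quartic polynomial is {\sl admissible} if its roots are distinct and nonzero. For admissible $p_1,\dots,p_n$, the variety
\begin{equation}\label{tower}
y_1^2=p_1(x_1),\qquad y_2^2=x_1\,p_2(x_2),\qquad\dots,\qquad y_n^2=x_{n-1}\,p_n(x_n)
\end{equation}
has a natural smooth projective model $Y_n$, which is an {\em Oka manifold of dimension $n$} (Lemma~\ref{oka}). Each $x_j$ is a morphism $Y_n\to\PP^1$. A holomorphic curve in $Y_n$ is {\sl nondegenerate} if no $x_j$ is constant along it. Zariski dense curves are nondegenerate.

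\begin{thmA}
To each admissible $p$ one can attach a set $\mathcal N(p)$ of quartics, of Lebesgue measure zero, such that the following holds whenever $p_{j+1}\notin\mathcal N(p_j)$ for $1\le j<n$.
\begin{itemize}
\item[(1)] There is $c=c(n)>0$ such that every nondegenerate entire curve $f$ in $Y_n$ satisfies
\[
T_f(r)\ge\exp_{n-1}(r^{c})\qquad\text{for all large }r.
\]
\item[(2)] For every universal entire curve $f$ in $Y_n$ and every $N$,
\[
T_f(r)\ge\exp_{n-1}(r^{N})\qquad\text{for all large }r.
\]
\end{itemize}
\end{thmA}

The case $n=2$ already settles Question~\ref{Q}. Our second result shows that (2) is optimal in every dimension.

\begin{thmB}
For all admissible $p_1,\dots,p_n$ and every gauge $\psi$, there is a universal entire curve $f$ in $Y_n$ with
\[
T_f(r)\le\exp_{n-1}\big(r^{\psi(r)}\big)\qquad{\scriptstyle(\forall\,r\,\ge\,1)}.
\]
\end{thmB}

Thus the growth~\eqref{torus} of tori is only the first term, $n=1$, of an infinite hierarchy.

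Theorem~A is obtained by iterating an inequality about a single equation of~\eqref{tower}. In it, one of the two functions appears only through the {\em logarithm} of its characteristic.

\begin{thmC}
For each admissible $p$ there is a null set $\mathcal N(p)$ with the following property. Let $q\notin\mathcal N(p)$ be admissible, and let $u,v$ be nonconstant meromorphic functions on $\C$ such that $u\cdot q(v)$ is the square of a meromorphic function. Let $N_{\mathsf s}$ be the counting function of the simple zeros of $p(u)$. Then
\[
T(r,u)\le\big(N_{\mathsf s}(32r)+\log T(32r,v)+\log r\big)^{73}\qquad\text{for all large }r.
\]
\end{thmC}

We have not tried to optimize the constants.

\smallskip
Let us mention the closest earlier work. Winkelmann~\cite{Win} found a projective threefold with dense entire curves in which all nonconstant curves of bounded derivative lie in one divisor. Buzzard and Lu~\cite{BL} proved that elliptic surfaces such as $Y_2$ are dominable by $\C^2$. Corvaja, Noguchi and Zannier~\cite{CNZ} studied transcendental sections of abelian schemes over affine curves by Nevanlinna theory. Recently Wu and Zhou~\cite{WZ} showed that the Oka property of a blown-up abelian variety can depend on Diophantine properties of the periods. Their obstruction concerns maps of high rank. Ours concerns curves, in manifolds which {\em are} Oka. For the Oka property of $Y_n$, and for nothing else, we use two theorems of An, Du, Guo, Wang and Xie~\cite{A1,A2}.

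The proof of Theorem~C borrows a device from the theory of integer-valued entire functions (Gel'fond, Gramain; see~\cite{Gra}): one builds a difference equation by the pigeonhole principle and then extrapolates it. We apply it to the periods of a differential on a surface of infinite genus. The proof of Theorem~B starts from the Algorithm of~\cite{GX} and climbs the tower with H\"ormander's $L^2$ estimates.

\medskip\noindent{\bf Convention.} $\D(a,r)$ is an open disc, $\D_r=\D(0,r)$, and $dA$ is Lebesgue measure. We write $u^\#=|u'|/(1+|u|^2)$ and $\ord^+=\max(\ord,0)$. Counting functions are integrated from $1$. The letters $C,c$ denote positive constants which may change from line to line.
\medskip

Section~\ref{background} constructs $Y_n$. Section~\ref{periods} contains the Diophantine argument, and Section~\ref{algorithm} the patching construction. Theorems A, B, C are proved in Section~\ref{proofs}. Section~\ref{reflections} collects some open questions.

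\section{\bf Background}\label{background}

\subsection{The manifolds $Y_n$}
For admissible $p$, let $E_p$ be the smooth projective curve $y^2=p(x)$, with origin at a point where $y=0$. The form $dx/y$ identifies $E_p$ with a torus $\C/\Lambda_p$. Then $x=X_p(\xi)$ and $y=X_p'(\xi)$, where $X_p$ is an even elliptic function of order two whose critical values are the roots of $p$.

Blow up the eight fixed points of the involution $(w,\xi)\mapsto(-w,-\xi)$ of $\PP^1\times E_p$, and let $S_p$ be the quotient. It is a smooth projective surface with two morphisms to $\PP^1$,
\[
\varpi=w^2,\qquad x=X_p(\xi),
\]
and the rational function $y=wX_p'(\xi)$ satisfies $y^2=\varpi\cdot p(x)$. The map $\varpi$ is an elliptic fibration with section $\xi=0$. It has fibres of type $I_0^*$ over $0,\infty$, and is smooth with fibre $E_p$ elsewhere. Define
\[
Y_1=E_{p_1},\qquad Y_{j+1}=\{(g,b)\in Y_j\times S_{p_{j+1}}: x_j(g)=\varpi(b)\},\qquad x_{j+1}(g,b)=x(b).
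\]
Each $Y_{j+1}\to Y_j$ has connected fibres and a section.

\begin{lem}\label{oka}
$Y_n$ is a connected projective Oka manifold of dimension $n$.
\end{lem}

\begin{proof}
We show by induction that $Y_j$ is smooth and that the critical values of $x_j$ are roots of $p_j$. Let $(g,b)\in Y_{j+1}$. If $dx_j(g)\ne0$, then $Y_{j+1}$ is smooth at $(g,b)$ and projects submersively to $S_{p_{j+1}}$, where $x$ is critical only over the roots of $p_{j+1}$. If $dx_j(g)=0$, then $\varpi(b)\ne0,\infty$. So $d\varpi(b)\ne0$ and $Y_{j+1}$ is again smooth, while on the fibre over $g$ the function $x_{j+1}$ is $X_{p_{j+1}}$. This completes the induction.

We use the following two results.
\begin{itemize}
\item The total space of a holomorphic family of connected complex Lie groups over an Oka base is Oka \cite[Theorem 1.1]{A2}.
\item A connected complex manifold is Oka if the complement of some proper closed analytic subset is Oka \cite[Theorem 1.9]{A1}.
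\end{itemize}
Deleting from $S_{p_{j+1}}$ the fibre components which miss the zero section leaves a holomorphic family of connected Lie groups over $\PP^1$, the identity component of the N\'eron model~\cite{Kod}. Its pullback by $x_j$ is Zariski open in $Y_{j+1}$. Hence $Y_{j+1}$ is Oka if $Y_j$ is, and $Y_1$ is a torus.
\end{proof}

\subsection{Curves as odd maps}\label{odd}
For a nonconstant meromorphic function $u$ on a domain $\Omega\subset\C$, let $\Sigma[u]\to\Omega$ be the two-sheeted Riemann surface of $w=\sqrt u$, possibly disconnected. A function, a form or a map to $E_q$ is {\sl odd} if it changes sign when the sheets are exchanged. Since curves lift to blow-ups,
\[
\{\text{holomorphic }b:\Omega\to S_q\text{ with }\varpi\circ b=u\}\ \longleftrightarrow\ \{\text{odd holomorphic }\xi:\Sigma[u]\to E_q\}.
\]
We write $b=[w,\xi]$.

This suggests why each floor of the tower costs one exponential. If $\xi$ lifts to an odd function, then $\xi^2$ is holomorphic and vanishes at all branch points, so Jensen's formula makes it exponentially large. The difficulty is that $d\xi$ may have periods.

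Suppose that $W$ is an odd holomorphic function such that $W^2$ has divisor $u^*(0)+u^*(\infty)$. Then
\begin{equation}\label{spray}
\mathcal B(z,\sigma,s)=[e^{\sigma}w,\ \xi+sW]
\end{equation}
is a holomorphic map $\Omega\times\C^2\to S_q$ with $\mathcal B(z,0,0)=b(z)$. Indeed, where $u\neq\infty$ the ratio $W/w$ is holomorphic in $z$. The automorphisms $(w,\xi)\mapsto(e^\sigma w,\xi+s'w)$ of $\C\times E_q$ commute with the involution and fix $\{w=0\}$ pointwise, so they act on $\varpi^{-1}(\C)$, holomorphically in $(\sigma,s')$. Where $u\ne0$, use $1/w$ instead.

\subsection{Nevanlinna theory}
We use three classical facts about a nonconstant meromorphic function $u$ on $\C$ (see~\cite{Hay}): the First Main Theorem $N(r,u=a)\le T(r,u)+O(1)$, uniformly in $a\in\PP^1$; the truncated Second Main Theorem; and the estimate $m(r,u'/u)\le C\log(rT(2r,u))$ for all large $r$.

Let $p$ be admissible and $F=u'^2/p(u)$. The poles of $F$ are simple, and are exactly the simple zeros of $p(u)$. Grouping the roots of $p$ in pairs writes $F$ as a constant times a product of two logarithmic derivatives of M\"obius transforms of $u$. Hence, for large $r$,
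\begin{equation}\label{TF}
T(r,F)\le N_{\mathsf s}(r)+C\log(rT(2r,u)).
\end{equation}
Put $\delta=4/\area(\C/\Lambda_p)$. The measure $dA/|p(x)|$ on $\PP^1$ has mass $2/\delta$ and bounded local potentials, and its pullback by $u$ is $|F|\,dA$. Therefore
\begin{equation}\label{flatT}
T(r,u)=\frac\delta2\,\mathcal T(r)+O(1),\qquad \mathcal T(r):=\int_1^r\frac{dt}t\int_{\D_t}|F|\,dA .
\end{equation}

\section{\bf Periods}\label{periods}

Fix an admissible $p$ and a compact subset $K$ of the upper half plane. Constants in this section depend only on $p$ and $K$.

\subsection{A periodic Riemann surface}
Write $\Lambda=\Lambda_p$ and $X=X_p$. The set $D\subset\C$ of zeros and poles of $X$, all simple, is $\Lambda$-periodic with density $\delta$. The surface $\Sigma=\Sigma[X]$ is branched exactly over $D$, and $\Lambda$ acts on it cocompactly by $(\xi,w)\mapsto(\xi+\lambda,w)$. Let $\Sigma(\xi,R)$ be the part over $\D(\xi,R)$, and $\Sigma_R=\Sigma(0,R)$. Fix $r_0\ge1$ such that every disc of radius $r_0$ meets both $\Lambda$ and $D$.

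\begin{lem}\label{loops}
There are loops $\ell_1,\dots,\ell_k$ in $\Sigma$ such that, for every $\rho\ge r_0$, the translates $\ell_s+\lambda$ contained in $\Sigma_\rho$ generate $H_1(\Sigma_\rho,\Z)$.
\end{lem}

\begin{proof}
Each point of $\D_\rho$ is within $2r_0$ of $D\cap\D_\rho$. So a Euclidean minimal spanning tree of $D\cap\D_\rho$ has edges of length at most $5r_0$. This tree is embedded, and $\Sigma_\rho$ retracts by deformation onto its preimage, which has one loop over each edge. Only finitely many edges are possible modulo $\Lambda$.
\end{proof}

Let $U$ be a $\Lambda$-periodic solution of $\Delta U=2\pi([D]-\delta)$, where $[D]$ is the counting measure. Then $e^U$ is comparable to $\dist(\bullet,D)$, and $e^{-U}|d\xi|^2$ is a smooth periodic metric on $\Sigma$. For a $1$-form $\omega$, let $\|\omega\|$ be its pointwise norm and $\|\omega\|_\rho=\sup_{\Sigma_\rho}\|\omega\|$.

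Let $\omega$ be an odd holomorphic form and $\eta$ an odd holomorphic function. As functions of $\xi$, the square $(\omega/d\xi)^2$ has at most simple poles on $D$, while $\eta^2$ vanishes on $D$. With $\kappa=\pi\delta/4$, it follows that
\begin{equation}\label{sh}
\log\|\omega\|+\kappa|\xi|^2\quad\text{and}\quad\log|\eta|-\tfrac12U-\kappa|\xi|^2\quad\text{are subharmonic in }\xi.
\end{equation}
The opposite signs of $\kappa$ drive the argument.

\begin{lem}\label{gauss}
If an odd holomorphic form $\omega$ is exact on $\Sigma_\rho$, where $\rho\ge r_0$, then
\[
\log\|\omega\|_t\le\log\|\omega\|_\rho-\kappa(\rho^2-t^2)+C\rho\qquad{\scriptstyle(0\,<\,t\,\le\,\rho)}.
\]
\end{lem}

\begin{proof}
This is trivial if $t+1>\rho-r_0$. Otherwise let $\eta$ be the odd primitive of $\omega$. Integrating from the nearest branch point gives $|\eta|e^{-U/2}\le C\|\omega\|_\rho$ for $|\xi|\le\rho-r_0$. By~\eqref{sh} and the maximum principle,
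\[
\sup_{\Sigma_{t+1}}|\eta|\le C\|\omega\|_\rho\,\exp\big(\kappa(t+1)^2-\kappa(\rho-r_0)^2\big).
\]
Cauchy's estimate finishes the proof.
\end{proof}

\subsection{Propagation of exactness}
Call a form {\sl $\tau$-integral} if it is odd, holomorphic, and has all its periods in $\Z+\tau\Z$. By Lemma~\ref{loops} there is $\epsilon_0>0$ such that, for $\tau\in K$ and $\rho\ge r_0$,
\begin{equation}\label{gap}
\text{a $\tau$-integral form with }\|\omega\|_\rho\le\epsilon_0\text{ is exact on }\Sigma_\rho .
\end{equation}

\begin{lem}\label{propagate}
There is a constant $C_1$ with the following property. Let $\tau\in K$ and $h\ge1$, and let $\omega$ be $\tau$-integral on $\Sigma_R$ with $\|\omega\|_R\le e^h$. If $\omega$ is exact on $\Sigma_\rho$ for some $\rho\in[C_1\sqrt h,R]$, then it is exact on $\Sigma_{R/2}$.
\end{lem}

\begin{proof}
For $C_1$ large, Lemma~\ref{gauss} gives $\|\omega\|_{\rho/2}<\epsilon_0$. Put $m(t)=\max_{|\xi|=t}\log\|\omega\|$. If the conclusion fails, then by~\eqref{gap} there is a least $t$ with $m(t)=\log\epsilon_0$, and $\rho/2<t<R/2$. By~\eqref{gap} again, $\omega$ is exact on $\Sigma_t$. With $\theta=\sqrt{3/2}$, Lemma~\ref{gauss} gives
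\[
m(t/\theta)\le\log\epsilon_0-\tfrac13\kappa t^2+Ct .
\]
The three circles theorem for the first function in~\eqref{sh} reads
\[
2m(t)+2\kappa t^2\le m(t/\theta)+\tfrac23\kappa t^2+m(\theta t)+\tfrac32\kappa t^2 .
\]
Hence $h\ge m(\theta t)\ge\frac16\kappa t^2-Ct+\log\epsilon_0$. Since $t>C_1\sqrt h/2$, this is impossible for $C_1$ large.
\end{proof}

\subsection{Almost every modulus}

\begin{prop}\label{exact}
For almost every $\tau$ in the upper half plane, the following holds for all large integers $h$. Every $\tau$-integral form $\omega$ on $\Sigma_{h^8}$ with $\|\omega\|_{h^8}\le e^h$ is exact on $\Sigma_{h^8/2}$.
\end{prop}

\begin{proof}
It suffices to treat $\tau\in K$. Let $h$ be large, $R=h^8$ and $L=h^3$. Call $\tau$ {\sl bad} if the assertion fails for $h$, and choose a form $\omega$ witnessing this. By Lemma~\ref{propagate}, $\omega$ is not exact on $\Sigma_h$, so
\begin{equation}\label{notsmall}
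\|\omega\|_h>\epsilon_0 .
\end{equation}
Write $\omega=\alpha+\tau\beta$ with $\alpha,\beta$ real. These forms are odd, harmonic, bounded by $Ce^h$, and have integer periods. Let $\mathbf n(\lambda)\in\Z^{2k}$ list their periods over $\ell_1+\lambda,\dots,\ell_k+\lambda$.

\smallskip\noindent{\em Step 1: the periods satisfy short recurrences.}
Let $e_1,e_2$ be a basis of $\Lambda$, and fix $i\in\{1,2\}$. The $2^{L+1}$ sums
\[
\sum_{l=0}^L\varepsilon_l\,\omega(\bullet+le_i),\qquad\varepsilon_l\in\{0,1\},
\]
and their differences are $\tau$-integral and bounded by $e^{2h}$ on $\Sigma_{R/2}$. For $\rho=C_1\sqrt{2h}$, the surface $\Sigma_\rho$ contains at most $Ch$ of the loops $\ell_s+\lambda$, and the period of a sum over each loop has at most $Ce^{4h}$ possible values. As $\exp(Ch^2)<2^{L+1}$, two choices of $(\varepsilon_l)$ give the same periods on $\Sigma_\rho$. By Lemma~\ref{propagate}, the difference of these two sums is exact on $\Sigma_{R/4}$. Thus there are $c_{i,l}\in\{0,\pm1\}$, not all zero, with
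\begin{equation}\label{rec}
\sum_{l=0}^Lc_{i,l}\,\mathbf n(\lambda+le_i)=0\qquad{\scriptstyle(\lambda\,\in\,\Lambda,\ |\lambda|\,\le\,R/5)}.
\end{equation}

Define the {\sl code} of $\tau$ to consist of the numbers $c_{i,l}$ and the vectors $\mathbf n(l_1e_1+l_2e_2)$ for $0\le l_1,l_2\le L$. There are at most $\exp(ChL^2)=\exp(Ch^7)$ codes. Running~\eqref{rec} forwards and backwards, first along $e_1$ and then along $e_2$, shows that the code determines $\mathbf n(\lambda)$ for $|\lambda|\le cR$.

\smallskip\noindent{\em Step 2: the code almost determines $\tau$.}
Let $\tau'$ be bad with the same code, and with form $\alpha'+\tau'\beta'$. By Lemma~\ref{loops}, after decreasing $c$, the forms $\alpha-\alpha'$ and $\beta-\beta'$ have odd harmonic primitives on $\Sigma_{cR}$, bounded by $Ce^h$.

An odd real harmonic function $H$ decays exponentially towards the interior. Indeed, suppose $|H|\le M$ on $\Sigma(\lambda,2r_0)$, where $\lambda\in\Lambda$. The functions $M\pm H$ are nonnegative and equal $M$ at a branch point in $\Sigma(\lambda,r_0)$. Harnack's inequality gives $|H|\le\theta_0M$ on $\Sigma(\lambda,r_0)$, with a constant $\theta_0<1$. Hence $\sup_{\Sigma_t}|H|\le\theta_0\sup_{\Sigma_{t+3r_0}}|H|$. Iterating, and using interior gradient estimates, we get
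\[
\|\alpha-\alpha'\|_h+\|\beta-\beta'\|_h\le e^{-cR}.
\]
Both $\alpha+\tau\beta$ and $\alpha'+\tau'\beta'$ have type $(1,0)$, so
\[
(\tau-\tau')\,\beta^{0,1}=(\alpha'-\alpha)^{0,1}+\tau'(\beta'-\beta)^{0,1}.
\]
Since $\|\beta^{0,1}\|=\|\omega\|/(2\operatorname{Im}\tau)$, inequality~\eqref{notsmall} yields $|\tau-\tau'|\le Ce^{-cR}$.

\smallskip
The bad set therefore has outer measure at most $\exp(Ch^7-ch^8)$. This is summable in $h$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Exactness forces many zeros}
Let $\chi_0(\zeta)=c_0h^{-2}\exp(-\sqrt{1+|\zeta/h|^2})$, with $c_0$ chosen so that $\int\chi_0\,dA=1$. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
\chi(\zeta)=\chi_0(\zeta)\,\vartheta(|\zeta|/h^3).
\]
For $|\zeta|\le h^3/2$ we have $|\nabla\log\chi|\le1/h$ and $|\Delta\chi|\le Ch^{-2}\chi$. For $|\zeta|\ge h^3/4$ we have $\chi+|\Delta\chi|\le Ce^{-h^2/4}$.

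\begin{lem}\label{zeros}
Let $h$ be large and $\xi_0\in\C$. Let $\nu$ be holomorphic on $\D(\xi_0,2h^3)$, vanish on $D$, and take each value at no more than $e^h$ points. Then
\[
\sum_\xi\chi(\xi-\xi_0)\,\ord^+_\xi(\nu'/\nu)\ge\tfrac34\,\delta .
\]
\end{lem}

\begin{proof}
Let $Z$ be the zero set of $\nu$ and $g=\nu'/\nu$. The poles of $g$ are the points of $Z$; they are simple, with residues at least $1$. For $\lambda\in\Lambda$ with $|\lambda-\xi_0|\le h^3+r_0$, put $Z_\lambda=Z\cap\D(\lambda,6r_0)$ and $n_\lambda=\#Z_\lambda$. We claim that
\begin{equation}\label{L1}
\int_{\D(\lambda,r_0)}\big|\log|g|\big|\,dA\le C(h+n_\lambda).
\end{equation}

Let $\xi\in\D(\lambda,5r_0)\setminus Z$ and $d=\min(1,\dist(\xi,Z))$. By the Bloch--Landau theorem, the image of $\D(\xi,d)$ under a branch of $\log\nu$ contains a disc of radius $cd|g(\xi)|$. This image contains at most $e^h$ points of any coset of $2\pi\sqrt{-1}\,\Z$. Hence $|g(\xi)|\le Ce^h/d$, and
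\[
\int_{\D(\lambda,5r_0)}\log^+|g|\,dA\le C(h+n_\lambda).
\]
Next let $P(\xi)=\prod_{b\in Z_\lambda}(\xi-b)$. Averaging $\sum_b\log\big|t-|b-\lambda|\big|$ over $t\in(r_0,2r_0)$, we find a circle $|\xi-\lambda|=t$ on which $\log|P|\ge-Cn_\lambda$. It surrounds a point of $D$, so by the residue theorem it contains a point $\xi_1$ with $|g(\xi_1)|\ge1/(2r_0)$. The submean inequality for $\log|gP|$ gives
\[
\int_{\D(\xi_1,3r_0)}\log|g|\,dA\ge-C(1+n_\lambda).
\]
As $\D(\lambda,r_0)\subset\D(\xi_1,3r_0)\subset\D(\lambda,5r_0)$, this proves~\eqref{L1}.

Write $\tilde\chi=\chi(\bullet-\xi_0)$. By the Poincar\'e--Lelong formula,
\[
\sum\tilde\chi\,\ord^+g-\sum_Z\tilde\chi=\frac1{2\pi}\int\Delta\tilde\chi\,\log|g|\,dA .
\]
Cover the support of $\tilde\chi$ by the discs $\D(\lambda,r_0)$ and apply~\eqref{L1}. In absolute value, those with $|\lambda-\xi_0|\le h^3/3$ contribute at most
\[
Ch^{-2}\sum_\lambda\tilde\chi(\lambda)(h+n_\lambda)\le Ch^{-1}+Ch^{-2}\sum_Z\tilde\chi ,
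\]
and the others at most $Ch^6e^{h-h^2/4}$. Finally $\sum_Z\tilde\chi\ge\sum_D\tilde\chi$, and the last sum tends to $\delta$ as $h\to\infty$, uniformly in $\xi_0$.
\end{proof}

\section{\bf Algorithm}\label{algorithm}

In this section $p_1,p_2,\dots$ are arbitrary admissible quartics. Two maps {\sl agree modulo} a polynomial $\Pi$ if they have the same $(k-1)$-jet at each zero of $\Pi$ of order $k$. A {\sl task} in $Y_j$ consists of a radius $R$, a nondegenerate map to $Y_j$ holomorphic near $\overline\D_R$, a monic polynomial $\Pi$ with zeros in $\D_R$, and numbers $\epsilon,m>0$.

\begin{prop}\label{patch}
Let $(R_i,f_i,\Pi_i,\epsilon_i,m_i)_{i\ge1}$ be tasks in $Y_j$ and let $\psi$ be a gauge. There are integers $a_i\ge m_i$ with $a_{i+1}\ge a_i^4$, and an entire curve $f$ in $Y_j$, such that:
\begin{itemize}
\item[(1)] $f(a_i+\bullet)$ is $\epsilon_i$-close to $f_i$ on $\overline\D_{R_i}$, and agrees with $f_i$ modulo $\Pi_i$;
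\item[(2)] $(x_k\circ f)^\#(z)\le\exp_{j-1}(|z|^{\psi(|z|)})$ for $k\le j$ and all large $|z|$.
\end{itemize}
\end{prop}

We argue by induction on $j$. The jet conditions serve to hold the branch points of the next floor in place.

\subsection{The first floor}
For $j=1$ this is the Algorithm of~\cite[Section 3.1]{GX} with interpolation added. Lifting to $\C$ and approximating, we may assume that the $f_i$ are polynomials. We construct polynomials $G_0=0,G_1,G_2,\dots$ as follows.

At Step $i$, choose an integer $d\ge1$ larger than $\deg f_i$ and $\deg G_{i-1}$. Put $B_0(z)=z^d\prod_{l<i}\Pi_l(z-a_l)$ and $B_1(z)=z^d\,\Pi_i(z)$, of degrees $d_0$ and $d_1$. As $a\to\infty$, the polynomials $a^{-d_0}B_0(a\zeta)$ and $a^{-d_1}B_1(a\zeta-a)$ tend to the coprime polynomials $\zeta^{d_0}$ and $(\zeta-1)^{d_1}$. So their B\'ezout cofactors $U_a,V_a$ of least degree have bounded degrees and coefficients. The polynomial $I(z)=a^{-d_0}B_0(z)U_a(z/a)$ then satisfies
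\[
1-I(a+z)=a^{-d_1}B_1(z)V_a(1+z/a).
\]
Set
\[
G_i(z)=G_{i-1}(z)+I(z)\big(f_i(z-a)-G_{i-1}(z)\big).
\]
Both $G_i-G_{i-1}$ and $G_i(a+\bullet)-f_i$ have bounded degree and coefficients $O(1/a)$. The first is divisible by each earlier $\Pi_l(z-a_l)$, and the second by $\Pi_i$.

Take an integer $a=a_i\ge\max(m_i,a_{i-1}^4)$ so large that the second polynomial is at most $\epsilon_i/2$ on $\overline\D_{R_i}$, the first is at most $2^{-i}\epsilon_l$ on $\overline\D(a_l,R_l)$ for $l<i$, and
\[
\big(\sup X_{p_1}^\#\big)\cdot|(G_i-G_{i-1})'(z)|\le2^{-i}|z|^{\psi(|z|)}\qquad{\scriptstyle(|z|\,\ge\,1)}.
\]
The $G_i$ converge locally uniformly, and the limit projects to the required curve in $Y_1$.

\subsection{Climbing one floor}
Assume Proposition~\ref{patch} for $Y_j$, and put $q=p_{j+1}$.

\begin{obs}\label{unit}
Let $u$ be meromorphic near $\overline\D_R$, without zeros or poles on the boundary. Let $P$ be the monic polynomial whose divisor is $u^*(0)+u^*(\infty)$ restricted to $\D_R$. If $\hat u$ is spherically close to $u$ on $\overline\D_R$ and agrees with it modulo $P\Pi$, then $\hat u=e^{2\sigma}u$, with $\sigma$ holomorphic, small, and divisible by $\Pi$.
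\end{obs}

Indeed, near a zero of $u$ the function $\hat u/u-1$ is holomorphic and divisible by $\Pi$, and it is small by the maximum principle. Near a pole use $u/\hat u-1$. Elsewhere the claim is clear.

Now take tasks in $Y_{j+1}$. Write $f_i=(g_i,b_i)$ and $u_i=x_j\circ g_i$, and $b_i=[w_i,\xi_i]$ as in Subsection~\ref{odd}. Choose $d_i>0$ such that $f_i$ is holomorphic near $\overline\D_{R_i+3d_i}$ and $u_i$ has no zero or pole with $R_i<|z|\le R_i+3d_i$.

\smallskip\noindent{\em Step 1: an extra branch point.}
Fix $i$. Apply the induction hypothesis with $g_i$ on $\overline\D_{R_i+3d_i}$ as first task, and with further tasks prescribing a simple zero of $x_j$. After a translation, this gives an entire curve which approximates $g_i$ with any prescribed finite set of jets. By Observation~\ref{unit}, the function $x_j$ along it equals $e^{2\sigma}u_i$ on that disc, and we replace $b_i$ by $[e^\sigma w_i,\xi_i]$. Halving $\epsilon_i$, we may thus assume that $g_i$ is entire and that $u_i$ has a simple zero $z_i$ with $|z_i|>R_i+3d_i$.

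\smallskip\noindent{\em Step 2: a smooth model.}
There is a smooth odd map $\xi_i^0:\Sigma[u_i]\to E_q$ which equals $\xi_i$ over $\D_{R_i+2d_i}$, vanishes outside a compact set, and is locally constant near the zeros and poles of $u_i$ outside that disc.

To see this, take an annulus $R_i+2d_i\le|z|\le R$ with $z_i$ in its interior and no zero or pole on its boundary. Remove small discs around the zeros and poles in it. Over the remaining region, odd maps are sections of a bundle with connected fibre $E_q$. Prescribe $\xi_i$ on the inner circle, and $0$ on all other boundary circles except the one around $z_i$. The region retracts by deformation onto a graph containing the circles with prescribed values, so the section extends to the whole region.

The circle around $z_i$ lifts to a single circle, on which the sheets are exchanged by $\theta\mapsto\theta+\pi$. A lift $\tilde\xi(\theta)\in\C$ of our section satisfies $\tilde\xi(\theta+\pi)=\lambda-\tilde\xi(\theta)$ for some $\lambda\in\Lambda_q$. So $\tilde\xi-\lambda/2$ is a single-valued odd function, and we cut it off radially inside the disc. Smoothing gives $\xi_i^0$.

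\smallskip
Choose $R_i'$ such that $\xi_i^0$ is supported over $\D_{R_i'-2}$ and $u_i\ne0,\infty$ on $|z|=R_i'$. Let $P_i$ be the polynomial of Observation~\ref{unit} for $u_i$ and $R_i'$. Let $W_i$ be an odd square root of $P_i$ over $\D_{R_i'}$, and $\mathcal B_i$ the corresponding map~\eqref{spray} for $b_i$.

Below, $C_i$ and $\mu_i$ are positive constants which depend only on these data for the index $i$. We may therefore enlarge $m_i$ in advance, so that {\em $a_i$ is as large as we wish in terms of these data.}

\smallskip\noindent{\em Step 3: the base curve.}
Apply the induction hypothesis to the maps $g_i$ on $\overline\D_{R_i'}$, with the polynomials $P_i\Pi_i$ and the gauge $\tilde\psi(r)=\psi(r^{1/4})^{1/2}$. We obtain centres $a_i$ and an entire curve $g$ in $Y_j$ such that $u=x_j\circ g$ satisfies
\[
u(a_i+z)=e^{2\sigma_i(z)}u_i(z)\qquad{\scriptstyle(|z|\,\le\,R_i')}.
\]
Here $\sigma_i$ is divisible by $\Pi_i$ and as small as we wish; in particular $|\sigma_i|\le1$. The formula $w=e^{\sigma_i}w_i$ identifies $\Sigma[u]$ over $\D(a_i,R_i')$ with $\Sigma[u_i]$ over $\D_{R_i'}$. So the maps $\xi_i^0$, extended by zero, form one smooth odd map $\xi^0:\Sigma[u]\to E_q$.

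Write $u=A_1/A_0$ with entire functions having no common zero. Put $W=A_0w$ and $\varrho=\log(|A_0|^2+|A_1|^2)$. Then
\begin{equation}\label{W}
\Delta\varrho=4(u^\#)^2,\qquad|W|^2e^{-\varrho}=\frac{|u|}{1+|u|^2}\le1 .
\end{equation}
The form $\bar\partial\xi^0/W$ is even and vanishes near the zeros of $W$, so it is a smooth form on $\C$.

\smallskip\noindent{\em Step 4: the weight.}
Let $M(r)=1+r+\max_{|z|\le r}u^\#$. Let $V$ be the radial solution of $\Delta V=4M(|z|)^2$ with $V(0)=0$. Then $V-\varrho$ is subharmonic and $0\le V\le M(|z|)^4$. Put
\[
N_i=\lceil a_iM(2a_i)^4\rceil,\qquad Q_i(z)=\frac{z^2(z-a_i)}{a_i^2(R_i+d_i)},\qquad\Theta_i(z)=Q_i(z)^{N_i}\,\Pi_i(z-a_i).
\]
As $a_i$ is large and $N_i\ge a_i$, we have $|\Theta_i|<1$ for $|z|\le a_i^{1/3}$, while $|\Theta_i|>1$ for $|z|=a_i/2$ and for $|z|\ge2a_i$. Hence
\[
\varphi_i=\begin{cases}2\log^+|\Theta_i|&(|z|\le a_i/2),\\ 2\log|\Theta_i|&(|z|\ge a_i/2)\end{cases}
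\]
is subharmonic. It vanishes for $|z|\le a_i^{1/3}$, and is at most $8N_i\log|z|$ elsewhere. Set $\varphi=V+\sum_i\varphi_i$.

On $\D(a_i,R_i')$ the $\varphi_l$ with $l>i$ vanish. Since $a_{i-1}\le a_i^{1/4}$, we have there
\[
0\le V+\sum_{l<i}\varphi_l\le\big(1+32a_i^{1/4}\log(2a_i)\big)M(2a_i)^4\le N_i/\sqrt{a_i}.
\]
Moreover $Q_i(a_i+z)$ is as close as we wish to $z/(R_i+d_i)$ on $\D_{R_i'}$. Therefore, for some $\mu_i>0$,
\begin{align}
\varphi(a_i+z)&\ge\mu_ia_i&&{\scriptstyle(R_i+2d_i\,\le\,|z|\,\le\,R_i')},\label{big}\\
\varphi(a_i+z)&\le-\mu_ia_i+2\log|\Pi_i(z)|&&{\scriptstyle(|z|\,\le\,R_i+d_i/2)}.\label{small}
\end{align}

\smallskip\noindent{\em Step 5: the correction.}
By~\eqref{W} and~\eqref{big},
\[
\int_\C|\bar\partial\xi^0/W|^2e^{\varrho-\varphi}\,dA\le\sum_iC_ie^{-\mu_ia_i}\le1 .
\]
The weight $\varphi-\varrho$ is subharmonic. So H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} gives a smooth function $s$ with
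\begin{equation}\label{hor}
\bar\partial s=\bar\partial\xi^0/W,\qquad\int_\C|s|^2e^{\varrho-\varphi}(1+|z|^2)^{-2}\,dA\le1 .
\end{equation}
Put $\eta=Ws$. Then $\xi=\xi^0-\eta$ is odd and holomorphic, and $f=(g,[w,\xi])$ is an entire curve in $Y_{j+1}$.

For $|z|<R_i+d_i/2$ write $\eta(a_i+z)=W_i(z)s_i(z)$. The function $s_i$ is holomorphic, and $|s_i|^2\le C_i|s|^2e^\varrho$ at corresponding points by~\eqref{W}. By~\eqref{small} and~\eqref{hor},
\[
\int_{\D_{R_i+d_i/2}}|s_i/\Pi_i|^2\,dA\le C_i\,a_i^4\,e^{-\mu_ia_i}.
\]
So $s_i$ is divisible by $\Pi_i$, and is as small as we wish on $\overline\D_{R_i}$. The second component of $f(a_i+z)$ is $\mathcal B_i(z,\sigma_i(z),-s_i(z))$. This proves (1).

\smallskip\noindent{\em Step 6: growth.}
Only the $\varphi_l$ with $a_l\le r^3$ are nonzero on $\D_r$. So $\varphi\le(1+32r^3\log r)M(2r^3)^4$ there, and by~\eqref{W} and~\eqref{hor},
\[
J(r):=\int_{\D_r}|\eta|^2\,dA\le\exp\big(M(2r^3)^6\big)\qquad\text{for large }r.
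\]
Let $v=x_{j+1}\circ f=X_q(\xi)$. Note that for each half period $e$, the meromorphic function $\nu\mapsto X_q(e+\sqrt\nu)$ has bounded spherical derivative on $\C$.

Suppose that $z$ lies in no $\D(a_i,R_i'-1)$. Then $\xi=-\eta$ over $\D(z,1)$, and $\eta^2$ is holomorphic on this disc. Hence $v^\#(z)\le C|(\eta^2)'(z)|\le CJ(|z|+1)$.

Over $\D(a_i,R_i')$, the function $\eta$ solves the fixed equation $\bar\partial\eta=\bar\partial\xi_i^0$ on a fixed surface, and it is holomorphic near the branch points. Interior estimates bound $d\xi$ over $\D(a_i,R_i'-\frac12)$, in a fixed smooth metric, by $C_i(1+J(a_i+R_i'))^{1/2}$. On a fixed disc around each branch point, $\xi$ is thus a half period plus an odd function with a bound of the same form, and we argue as before. So $v^\#\le C_i(1+J(a_i+R_i'))$ on $\D(a_i,R_i'-1)$.

We may assume $C_i\le a_i$. In both cases, for large $r=|z|$,
\[
v^\#(z)\le Cr\big(1+J(2r)\big)\le\exp\big(M(r^4)^7\big).
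\]
By the induction hypothesis $M(r^4)\le3\exp_{j-1}\big(r^{4\sqrt{\psi(r)}}\big)$, so $M(r^4)^7\le\exp_{j-1}(r^{\psi(r)})$ for large $r$. This proves (2) for $x_{j+1}$. For $x_1,\dots,x_j$ it is inherited from $g$. Proposition~\ref{patch} is proved.\qed

\section{\bf Proofs}\label{proofs}

\subsection{Proof of Theorem A}
We use Theorem~C, proved in Subsection~\ref{proofC}, and its null sets. Let $f$ be nondegenerate. Along $f$, the $x_j$ and $y_j$ are meromorphic functions satisfying~\eqref{tower}. Put $T_j(r)=T(r,x_j)$ and $U_j=\max_{i\le j}T_i$.

We have $x_1=X_{p_1}(\xi)$ with $\xi$ entire and nonconstant. Formula~\eqref{flatT}, with $F=\xi'^2$, gives $T_1(r)\ge cr^2$ for large $r$. It also shows that $T_1$ grows faster than any power of $r$ if $\xi$ is not a polynomial.

We claim that for $1\le j<n$ there is $K_j>1$, depending only on $j$, such that
\begin{equation}\label{step}
U_j(r)\le\big(\log U_{j+1}(K_jr)\big)^{K_j}\qquad\text{for large }r.
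\end{equation}
Apply Theorem~C to $u=x_j$ and $v=x_{j+1}$. If $j=1$, then $p_1(x_1)$ is a square, so $N_{\mathsf s}=0$ and $T_1(r)\le(2\log U_2(32r))^{73}$.

If $j\ge2$, every simple zero of $p_j(x_j)$ is a zero or a pole of $x_{j-1}$, so $N_{\mathsf s}\le2T_{j-1}+O(1)$. Put $L=\log U_{j+1}(32K_{j-1}r)$. By induction $U_{j-1}(32r)\le L^{K_{j-1}}$. Hence $T_j(r)\le(3L^{K_{j-1}}+2L)^{73}$, which proves~\eqref{step}.

For $K>1$ and large $s$ we have $\exp_k(s)^{1/K}\ge\exp_k(s^{1/K})$. Also $U_n\le CT_f$ for large $r$, since the $x_j$ are morphisms. Iterating~\eqref{step}, we find $K,c>0$, depending only on $n$, such that
\[
T_f(r)\ge\exp_{n-1}\big(T_1(r/K)^{c}\big)\qquad\text{for large }r.
\]
This proves (1).

If $f$ is universal, its image is dense, so it is nondegenerate. Since $Y_n\to Y_1$ has a section, the projection of $f$ to $Y_1$ is universal too. So $\xi$ is not a polynomial, and (2) follows.\qed

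\subsection{Proof of Theorem B}
Any entire curve in $Y_n$ can be approximated on $\overline\D_R$ by nondegenerate maps. Indeed, over $\D_{R+1}$ its graph has a neighbourhood which is fibrewise biholomorphic to the product of $\D_{R+1}$ with a ball (see~\cite{For}, or \cite[Section 2.2]{A1}). Adding a small affine function in this chart makes the $1$-jet at $0$ generic.

For each integer $R\ge1$, choose a countable dense family of nondegenerate maps holomorphic near $\overline\D_R$. As in~\cite{GX}, list all these maps in a sequence $(f_i)$ in which each occurs infinitely often. Apply Proposition~\ref{patch} with $\Pi_i=1$, $\epsilon_i=1/i$ and the gauge $\sqrt\psi$. The resulting curve $f$ is universal.

The map $(x_1,\dots,x_n):Y_n\to(\PP^1)^n$ is generically finite. So some power of $\bigotimes_jx_j^*\mathcal O(1)$ is the product of an ample bundle and an effective one. As $f$ is Zariski dense, the First Main Theorem gives, for large $r$,
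\[
T_f(r)\le C\sum_jT(r,x_j\circ f)\le Cr^2\exp_{n-1}\big(r^{\sqrt{\psi(r)}}\big)^2\le\exp_{n-1}\big(r^{\psi(r)}\big).
\]
Finally replace $f(z)$ by $f(z/k)$ with $k$ large. This preserves universality, does not increase $T_f$, and makes $T_f\le1$ on the remaining bounded interval.\qed

\subsection{Proof of Theorem C}\label{proofC}
Let $\mathcal N(p)$ be the set of admissible $q$ such that $E_q\simeq\C/(\Z+\tau\Z)$ for some $\tau$ in the exceptional set of Proposition~\ref{exact}. It is null, because the $j$-invariant of $E_q$ is a nonconstant holomorphic function of $q$.

Let $q\notin\mathcal N(p)$, write $\Lambda_q=\mu(\Z+\tau\Z)$, and let $u\,q(v)=y^2$. Constants may now depend on $q,u,v$, but not on $r$, which is large. Put
\[
F=\frac{u'^2}{p(u)},\qquad G=\frac{v'^2}{q(v)},\qquad B=N_{\mathsf s}(32r)+\log T(32r,v)+\log r .
\]
The idea is that $G$ has more zeros than poles wherever the flat metric $|F||dz|^2$ contains large discs, while the First Main Theorem allows only a small excess.

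\smallskip\noindent{\em Step 1: preliminary bounds.}
A simple zero of $q(v)$ is a zero or a pole of $u$. So~\eqref{TF}, applied to $G$, and~\eqref{flatT} give
\begin{equation}\label{upper}
N(t,G=0)\le2T(t,u)+CB\le\delta\,\mathcal T(t)+CB\qquad{\scriptstyle(r\,\le\,t\,\le\,2r)}.
\end{equation}

Conversely, a simple zero or pole of $u$ is a zero of $q(v)$. Apply the truncated Second Main Theorem to $0$, $\infty$ and the four roots of $p$. For $s$ outside a set of finite measure,
\[
4T(s,u)\le3T(s,u)+\tfrac12N_{\mathsf s}(s)+2T(s,v)+C\log(sT(s,u)).
\]
Taking $s\in[16r,32r]$ gives $\log T(16r,u)\le CB$. By~\eqref{TF}, $T(8r,F)\le CB$. So $F$ has at most $CB$ zeros and poles $z_k$ in $\D_{4r}$, counted with multiplicity. By the Poisson--Jensen formula,
\begin{equation}\label{PJ}
\Big|\frac{F'}F(z)\Big|\le\frac{CB}r+\sum_k\frac2{|z-z_k|}\qquad{\scriptstyle(|z|\,\le\,2r)}.
\end{equation}
Lastly, by the First Main Theorem,
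\begin{equation}\label{valence}
v\text{ takes each value at most }Ce^B\text{ times in }\D_{2r}.
\end{equation}

\smallskip\noindent{\em Step 2: a good radius.}
We use Ahlfors' length--area argument. Let $A(t)$ and $\ell(t)$ be the area of $\D_t$ and the length of its boundary in the metric $|F||dz|^2$. Then $A=t\mathcal T'$ and $\ell^2\le2\pi tA'$. Outside a set of finite logarithmic measure, $tA'\le A^{3/2}$ and $t\mathcal T'\le\mathcal T^{7/6}$. By~\eqref{PJ}, the integral of $|F'/F|$ over $\D_{2r}$ is at most $CBr$. So we can fix $t\in[r,2r]$, different from all $|z_k|$, with
\begin{equation}\label{good}
\ell(t)\le C\,\mathcal T(t)^{7/8},\qquad\int_{|z|=t}|F'/F|\,|dz|\le CB .
\end{equation}
The total absolute geodesic curvature of the circle $|z|=t$ is at most $2\pi+\frac12\int|F'/F||dz|\le CB$.

\smallskip\noindent{\em Step 3: the thin part is small.}
The metric is flat, except for a cone point of angle $(\ord_{z_k}F+2)\pi$ at each $z_k$. For $z\in\D_t$, let $d(z)$ be the distance in this metric to the union of the cone points and the boundary circle. Put
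\[
h=\lceil2B\rceil,\qquad\rho=2h^8 .
\]
Call $z$ {\sl thick} if $d(z)>\rho$, and {\sl thin} otherwise.

A thin point lies on a straight segment of length at most $\rho$ which starts either at a cone point or perpendicularly at the boundary. Segments of the first kind sweep out area at most $\rho^2/2$ times the sum of the cone angles. Those of the second kind sweep out at most $\rho\,\ell(t)$ plus $\rho^2/2$ times the total absolute curvature. Hence, by~\eqref{good},
\begin{equation}\label{thin}
\int_{\text{thin}}|F|\,dA\le CB^{17}+CB^8\,\mathcal T(t)^{7/8}.
\end{equation}

\smallskip\noindent{\em Step 4: zeros of $G$ near a thick point.}
For $d(z)>0$, the exponential map of the flat metric gives a holomorphic local isometry
\[
\phi_z:\D_{d(z)}\to\D_t,\qquad\phi_z(0)=z,\qquad F(\phi_z)\,\phi_z'^2=1 .
\]
It is unique up to the sign of the variable, and need not be injective.

Let $z$ be thick. Since $(u\circ\phi_z)'^2=p(u\circ\phi_z)$, there is $\xi_0$ with $|\xi_0|<r_0$ such that $\phi(\xi):=\phi_z(\xi-\xi_0)$ satisfies $u\circ\phi=X$ on $\D(\xi_0,\rho)$. In particular $\phi$ takes each value at most $C\rho^2$ times on this disc. By~\eqref{valence}, $v\circ\phi$ takes each value at most $Ch^{16}e^{h/2}$ times there.

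The pair $(v\circ\phi,\,(y\circ\phi)/w)$ defines an odd holomorphic map $\Sigma(\xi_0,\rho)\to E_q$. Let $\omega$ be its differential. Then $\omega/\mu$ is $\tau$-integral, and $\omega^2=\phi^*(G\,dz^2)$. The bound on the number of preimages gives $\|\omega\|^2_{L^2}\le Ch^{16}e^{h/2}$. By the submean inequality, $\|\omega/\mu\|_{h^8}\le e^h$. Proposition~\ref{exact} now shows that $\omega$ is exact on $\Sigma_{h^8/2}$, which contains $\Sigma(\xi_0,2h^3)$.

Let $\eta$ be the odd primitive, and $\nu=\eta^2$. Then $v\circ\phi=X_q(e+\eta)$ for a half period $e$, so $v\circ\phi$ is a function of $\nu$. Thus $\nu$ takes each value at no more than $e^h$ points, and it vanishes on $D$. Moreover
\[
G(\phi)\,\phi'^2=\tfrac14\,\nu\cdot(\nu'/\nu)^2 .
\]
So a zero of $\nu'/\nu$ gives a zero of $G$ of twice the order. By Lemma~\ref{zeros},
\begin{equation}\label{local}
\sum_\zeta\chi(\zeta)\,\ord^+_{\phi_z(\zeta)}G\ge\tfrac32\,\delta\qquad\text{for every thick }z.
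\end{equation}

\smallskip\noindent{\em Step 5: integration.}
The function $\gamma(z)=\log\big(t/\max(1,|z|)\big)$ is superharmonic on $\D_t$, with $0\le\gamma\le\log t$, and
\[
\int_{\D_t}\gamma\,|F|\,dA=\mathcal T(t),\qquad\sum_{z'\in\D_t}\gamma(z')\ord^+_{z'}G=N(t,G=0).
\]
Integrate~\eqref{local} over the thick set against $\gamma|F|\,dA$, and consider the contribution of one zero $z'$ of $G$. If it contributes at all, then $d(z')>h^3$. Reversing geodesic segments sends the pairs $(z,\zeta)$ with $|\zeta|\le h^3$ and $\phi_z(\zeta)=z'$ injectively to points $\zeta'$ with $\phi_{z'}(\zeta')=z$ and $|\zeta'|=|\zeta|$. As $\phi_{z'}$ is a local isometry, the contribution is at most
\[
\ord_{z'}G\cdot\int\chi(\zeta')\,\gamma(\phi_{z'}(\zeta'))\,dA(\zeta')\le\ord_{z'}G\cdot\gamma(z').
\]
Here we used that $\gamma\circ\phi_{z'}$ is superharmonic, and that $\chi$ is radial with mass at most $1$. Summing over $z'$ and using~\eqref{upper},
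\[
\tfrac32\,\delta\,\Big(\mathcal T(t)-\log t\int_{\text{thin}}|F|\,dA\Big)\le N(t,G=0)\le\delta\,\mathcal T(t)+CB .
\]
By~\eqref{thin} and $\log t\le CB$, this gives
\[
\mathcal T(t)\le CB^{18}+CB^9\,\mathcal T(t)^{7/8}.
\]
Hence $\mathcal T(t)\le CB^{72}$. By~\eqref{flatT}, $T(r,u)\le B^{73}$ for large $r$.\qed

\section{\bf Reflections}\label{reflections}

The Oka principle guarantees that approximation problems have holomorphic solutions. Theorem~A shows that no tower of exponentials of fixed height bounds the growth of these solutions, even for curves in projective manifolds. In our examples the height increases with the dimension.

\begin{ques}
Does the conclusion of Theorem~B hold in every connected projective Oka manifold of dimension $n$? Can towers of arbitrary height be forced in simply connected ones?
\end{ques}

The null set in Theorem~C cannot be omitted. For $p=x^4-1$, the genus two curve $y^2=x\,p(x)$ covers an elliptic curve $E_q$. So there is a nonconstant rational function $\mathsf r$ such that $x\,p(x)\,q(\mathsf r(x))$ is a square in $\C(x)$. The elliptic functions $u=X_p$ and $v=\mathsf r(X_p)$ then violate the inequality. Our proof does not exhibit any particular $q$ outside $\mathcal N(p)$.

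\begin{ques}
Do the conclusions of Theorem~A hold for some quartics with rational coefficients? Does part (2) hold for all admissible quartics?
\end{ques}

\end{document}
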